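\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}

\title{Packing mixed hyperarborescences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Szigeti \cite{Sz} characterized the mixed hypergraphs that admit an $(f,g)$-bounded $k$-regular $(\ell,\ell')$-limited packing of mixed hyperarborescences. We give a short elementary proof of this theorem. It rests on one operation: changing the head of a hyperedge whose current head lies in no tight set. It needs no matroids, no generalized polymatroids, no orientation theorem and no uncrossing of subpartitions. The only result used without proof is Edmonds' theorem on arc-disjoint spanning arborescences in digraphs.
\end{abstract}

{\bf Keywords: arborescence, mixed hypergraph, packing, reorientation}

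\section{Introduction}

Edmonds \cite{E} determined when a digraph contains $k$ arc-disjoint spanning arborescences with given roots. Frank \cite{F78} and Cai \cite{C} allowed the number of roots at each vertex $v$ to vary between $f(v)$ and $g(v)$. B\'erczi, Frank \cite{BF} also dropped the requirement that the arborescences be spanning: every vertex lies in $k$ of them, and their total number is between $\ell$ and $\ell'$. The theorem of Frank and Cai was carried over to mixed graphs by Gao, Yang \cite{GY} and to mixed hypergraphs by H\"orsch, Szigeti \cite{HSz}. The main theorem of Szigeti \cite{Sz}, Theorem \ref{main} below, contains all of these results.

The proof in \cite{Sz} describes the packings as the integer points in the intersection of two generalized polymatroids, one of which comes from the extended $k$-hypergraphic matroid. It then converts the intersection criterion into a condition on subpartitions by means of a rank formula. Hoppenot, Szigeti \cite{HoSz} later found a simpler proof, of a more general statement. They uncross pairs of subpartitions to obtain a submodular inequality, apply the theory of generalized polymatroids, and rely on the theorem of Fortier et al.\ \cite{FKLST} for mixed hypergraphs with fixed roots. Uncrossing subpartitions is also the method of \cite{GY} and of a related orientation theorem of Gao \cite{G}.

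Our proof uses none of these tools, and it does not assume the case of fixed roots. We start from an arbitrary orientation with too many roots and remove roots for as long as possible. A single lemma shows that when this process stops, a subpartition accounts for all the remaining surplus. Two applications of the lemma provide the roots and the orientation together. We aim only at Theorem \ref{main}, and not at the polyhedral description of \cite{Sz} or the extensions in \cite{HoSz}.

Several ingredients are borrowed. Removing surplus roots by reorientation, and reading off an obstruction from the maximal tight sets, follows Frank's approach to orientation problems, see \cite{F80}, \cite{book}. The device of considering all configurations reachable by single exchanges appears in the proof of the tree packing theorem in \cite{D}. Reorientations of one edge or hyperedge at a time were used to increase global connectivity in \cite{I}, \cite{MPS}. The step we have not seen elsewhere is Claim \ref{stable}: our operation does not change the smallest tight set containing a vertex, as long as there is one. This makes augmenting paths unnecessary.

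Section \ref{dir} recalls how the case of dypergraphs with fixed roots follows from Edmonds' theorem. Section \ref{mix} contains the new proof.

\section{Definitions}

Throughout, $V$ is a finite non-empty set and $k$ is a positive integer. For $X\subseteq V$ and $m:V\to\mathbb Z$, we write {\boldmath$\overline X$} $=V-X$ and {\boldmath$m(X)$} $=\sum_{v\in X}m(v)$. Inequalities between functions are meant pointwise. The function {\boldmath$\chi_v$} is $1$ at $v$ and $0$ elsewhere. For $g:V\to\mathbb Z_+$ we put {\boldmath$g_k$}$(v)=\min\{g(v),k\}$. A {\it subpartition} $\mathcal P$ of $V$ is a possibly empty set of pairwise disjoint non-empty subsets of $V$, and {\boldmath$\cup\mathcal P$} is the union of its members.

A {\it dyperedge} is a pair $(Z,z)$ consisting of a {\it head} $z\in V$ and a non-empty set $Z\subseteq V-z$ of {\it tails}. It {\it enters} $X$ if $z\in X$ and $Z\not\subseteq X$. A {\it dypergraph} $\mathcal D$ on $V$ is given by a multiset of dyperedges, and {\boldmath$d^-_{\mathcal D}(X)$} counts those that enter $X$. The contribution of $(Z,z)$ to $d^-_{\mathcal D}(X)$ is
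\begin{equation}\label{contr}
\chi_z(X)-[\,Z\cup\{z\}\subseteq X\,],
\end{equation}
where the bracket is $1$ if the inclusion holds and $0$ otherwise. As functions of $X$, the first term is modular and the bracket is supermodular, so each contribution is submodular. To {\it trim} $(Z,z)$ is to replace it by an arc $yz$ with $y\in Z$.

A {\it hyperedge} is a set of at least two vertices. It {\it enters} $X$ if it meets both $X$ and $\overline X$. A {\it mixed hypergraph} $\mathcal F=(V,\mathcal E\cup\mathcal A)$ has a multiset $\mathcal E$ of hyperedges and a multiset $\mathcal A$ of dyperedges. An {\it orientation} of $\mathcal F$ is a dypergraph obtained by choosing a head $z\in Z$ for every $Z\in\mathcal E$ and replacing $Z$ by $(Z-z,z)$. The number of elements of $\mathcal E\cup\mathcal A$ entering at least one member of a subpartition $\mathcal P$ is {\boldmath$e_{\mathcal E\cup\mathcal A}(\mathcal P)$}.

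An {\it $s$-arborescence} is a directed tree in which every vertex can be reached from the {\it root} $s$. It may consist of $s$ alone. A {\it packing} of arborescences in a digraph is a family of arc-disjoint arborescences, in which one-vertex arborescences may be repeated. The packing is
\begin{itemize}
\item {\it $k$-regular} if each vertex lies in exactly $k$ of its members,
\item {\it $(f,g)$-bounded} if each vertex $v$ is the root of between $f(v)$ and $g(v)$ of its members,
\item {\it $(\ell,\ell')$-limited} if it has between $\ell$ and $\ell'$ members.
\end{itemize}
As in \cite{Sz}, a dypergraph has a packing of {\it hyperarborescences} with given properties if it can be trimmed to a digraph having such a packing of arborescences. A mixed hypergraph has a packing of {\it mixed hyperarborescences} with given properties if one of its orientations has such a packing of hyperarborescences.

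Finally, for a dypergraph $\mathcal D$ on $V$ and $m:V\to\mathbb Z$, we call the pair $(\mathcal D,m)$ {\it good} if
\begin{equation}\label{good}
d^-_{\mathcal D}(X)+m(X)\ \ge\ k\qquad\text{for every }\emptyset\ne X\subseteq V.
\end{equation}
In a good pair, a non-empty set is {\it tight} if it gives equality in \eqref{good}, and a vertex is {\it free} if no tight set contains it. Thus $v$ is free if and only if $(\mathcal D,m-\chi_v)$ is good.

\section{Packing hyperarborescences}\label{dir}

Everything in this section is known. We include the proofs so that the paper depends only on the following theorem.

\begin{theo}[Edmonds \cite{E}]\label{edmonds}
A digraph with a specified vertex $s$ contains $k$ arc-disjoint spanning $s$-arborescences if and only if every non-empty vertex set avoiding $s$ is entered by at least $k$ arcs.
\end{theo}

We will use the standard property of tight sets.

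\begin{claim}\label{tight}
Let $X$ and $Y$ be tight sets of a good pair $(\mathcal D,m)$ with $X\cap Y\neq\emptyset$. Then $X\cap Y$ and $X\cup Y$ are tight, and every dyperedge that enters both $X$ and $Y$ enters $X\cup Y$.
\end{claim}

\begin{proof}
Put $b(W)=d^-_{\mathcal D}(W)+m(W)$. Then $2k=b(X)+b(Y)\ge b(X\cap Y)+b(X\cup Y)\ge 2k$. Hence both sets are tight, and the contribution \eqref{contr} of each dyperedge satisfies the submodular inequality for $X$ and $Y$ with equality. This gives the last assertion.
\end{proof}

Theorem \ref{edmonds} extends to dypergraphs by trimming. We need the version for regular packings, which also appears as Corollary 1 in \cite{Sz}.

\begin{theo}[Frank, T. Kir\'aly, Z. Kir\'aly \cite{FKK}]\label{fixed}
Let $\mathcal D$ be a dypergraph on $V$ and $m:V\to\{0,\dots,k\}$. Then $\mathcal D$ has a $k$-regular packing of hyperarborescences, exactly $m(v)$ of which are rooted at $v$ for each $v\in V$, if and only if $(\mathcal D,m)$ is good.
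\end{theo}

\begin{proof}
For the {\bf necessity}, consider the packing in a trimming of $\mathcal D$ and let $v\in X\subseteq V$. Each of the $k$ arborescences containing $v$ has its root in $X$ or has an arc entering $X$. These arcs come from distinct dyperedges entering $X$, so \eqref{good} holds.

For the {\bf sufficiency}, suppose that a dyperedge $(Z,z)$ has two distinct tails $y_1$ and $y_2$. If deleting $y_i$ from $Z$ destroys \eqref{good}, then some tight set $X_i$ satisfies $z\in X_i$ and $Z-X_i=\{y_i\}$. This cannot happen for both $i=1$ and $i=2$, since $(Z,z)$ would enter $X_1$ and $X_2$ but not $X_1\cup X_2$, contrary to Claim \ref{tight}. Deleting tails one by one, we can therefore trim $\mathcal D$ to a digraph that still satisfies \eqref{good}.

Add a vertex $s$ and $m(v)$ new arcs $sv$ for each $v\in V$. By Theorem \ref{edmonds}, there are $k$ arc-disjoint spanning $s$-arborescences. If a new arc $sv$ is unused then, as $m(v)\le k$, one of the arborescences enters $v$ by an old arc, and we replace that arc by $sv$. So we may assume that all new arcs are used. Deleting $s$ splits each of the $k$ arborescences into arborescences whose vertex sets partition $V$. Their roots are the heads of the new arcs, so together they form the desired packing.
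\end{proof}

\section{Packing mixed hyperarborescences}\label{mix}

We now let the roots vary. We first recall, for context only, the two results that Szigeti's theorem unifies. In the next three statements, $f,g:V\to\mathbb Z_+$ are functions and $k,\ell,\ell'$ are positive integers.

\begin{theo}[B\'erczi, Frank \cite{BF}]\label{bf}
A digraph $(V,A)$ admits an $(f,g)$-bounded $k$-regular $(\ell,\ell')$-limited packing of arborescences if and only if $f\le g_k$, $\ell\le\min\{g_k(V),\ell'\}$, and every subpartition $\mathcal P$ of $V$ satisfies
$e_A(\mathcal P)\ge k|\mathcal P|-\min\{\ell'-f(\overline{\cup\mathcal P}),g(\cup\mathcal P)\}.$
\end{theo}

\begin{theo}[H\"orsch, Szigeti \cite{HSz}]\label{hs}
A mixed hypergraph $(V,\mathcal E\cup\mathcal A)$ admits an $(f,g)$-bounded packing of $k$ spanning mixed hyperarborescences if and only if $f\le g$ and every subpartition $\mathcal P$ of $V$ satisfies
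$e_{\mathcal E\cup\mathcal A}(\mathcal P)\ge k|\mathcal P|-\min\{k-f(\overline{\cup\mathcal P}),g(\cup\mathcal P)\}.$
\end{theo}

Here is the theorem that we prove.

\begin{theo}[Szigeti \cite{Sz}]\label{main}
A mixed hypergraph $\mathcal F=(V,\mathcal E\cup\mathcal A)$ admits an $(f,g)$-bounded $k$-regular $(\ell,\ell')$-limited packing of mixed hyperarborescences if and only if
\begin{align}
f&\ \le\ g_k,\label{c1}\\
\ell&\ \le\ \min\{g_k(V),\ell'\},\label{c2}
\end{align}
and every subpartition $\mathcal P$ of $V$ satisfies
\begin{equation}\label{c3}
e_{\mathcal E\cup\mathcal A}(\mathcal P)\ \ge\ k|\mathcal P|-\min\{\ell'-f(\overline{\cup\mathcal P}),\,g_k(\cup\mathcal P)\}.
\end{equation}
\end{theo}

Theorem \ref{bf} corresponds to the case where $\mathcal F$ is a digraph, and Theorem \ref{hs} to the case $\ell=\ell'=k$.
\medskip

From now on $\mathcal F$ is fixed. The left-hand side of \eqref{c3} is related to in-degrees as follows.

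\begin{claim}\label{count}
For every orientation $\mathcal D$ of $\mathcal F$ and every subpartition $\mathcal P$ of $V$, we have $e_{\mathcal E\cup\mathcal A}(\mathcal P)\ge\sum_{X\in\mathcal P}d^-_{\mathcal D}(X)$. Equality holds if every hyperedge that meets $\cup\mathcal P$ has its head in $\cup\mathcal P$.
\end{claim}

\begin{proof}
The sum counts, once each, those elements of $\mathcal E\cup\mathcal A$ that enter some member of $\mathcal P$ in $\mathcal F$ and whose head in $\mathcal D$ lies in $\cup\mathcal P$. For an element of $\mathcal A$, the second condition follows from the first.
\end{proof}

Call $m:V\to\mathbb Z$ {\it feasible} if $(\mathcal D,m)$ is good for some orientation $\mathcal D$ of $\mathcal F$. The constant function $k$ is feasible, and increasing a feasible function keeps it feasible. For $h:V\to\mathbb Z_+$, a feasible function $m\ge h$ is {\it $h$-minimal} if $m-\chi_v$ is infeasible whenever $m(v)>h(v)$. Clearly, every feasible function that is at least $h$ can be decreased to an $h$-minimal one.

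The heart of the proof is the next lemma.

\begin{lemma}\label{key}
If $m$ is $h$-minimal, then some subpartition $\mathcal P$ of $V$ satisfies
\begin{equation}\label{formula}
m(V)\ =\ k|\mathcal P|-e_{\mathcal E\cup\mathcal A}(\mathcal P)+h(\overline{\cup\mathcal P}).
\end{equation}
\end{lemma}

\begin{proof}
When applied to an orientation $\mathcal D$, the words good, tight and free refer to the pair $(\mathcal D,m)$.

Let $\mathcal D$ be a good orientation, let $Z\in\mathcal E$ be a hyperedge whose head $w$ is free in $\mathcal D$, and let $v\in Z$. A {\it switch} makes $v$ the head of $Z$. Denote the new orientation by $\mathcal D'$. By \eqref{contr},
\begin{equation}\label{switch}
d^-_{\mathcal D}(X)+m(X)-\chi_w(X)\ =\ d^-_{\mathcal D'}(X)+m(X)-\chi_v(X)\qquad\text{for every }X\subseteq V.
\end{equation}
As $w$ is free in $\mathcal D$, the left-hand side is at least $k$ for $X\ne\emptyset$. Hence {\it $\mathcal D'$ is good and $v$ is free in $\mathcal D'$.}

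Fix a good orientation {\boldmath$\mathcal D_0$}. Let {\boldmath$\mathcal O$} consist of $\mathcal D_0$ and all orientations obtainable from it by sequences of switches. Let {\boldmath$U$} be the set of vertices that are free in no member of $\mathcal O$. If $v\notin U$ then $m-\chi_v$ is feasible, so $m(v)=h(v)$.

\begin{claim}\label{heads}
In $\mathcal D_0$, every hyperedge that meets $U$ has its head in $U$.
\end{claim}

\begin{proof}
Let $Z\in\mathcal E$ and $u\in Z\cap U$. In no member of $\mathcal O$ is the head of $Z$ free, since otherwise a switch would make $u$ free. So $Z$ is never switched. It thus has the same head throughout $\mathcal O$, and this vertex is never free.
\end{proof}

\begin{claim}\label{stable}
In $\mathcal D_0$, every vertex of $U$ lies in a tight subset of $U$.
\end{claim}

\begin{proof}
Let $u\in U$. By Claim \ref{tight}, each member of $\mathcal O$ has a unique smallest tight set containing $u$. We show that a switch does not change this set. Let $\mathcal D\in\mathcal O$, let $\mathcal D',w,v$ be as in \eqref{switch}, and let {\boldmath$T$} and {\boldmath$T'$} be the smallest tight sets containing $u$ in $\mathcal D$ and in $\mathcal D'$.

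As $w$ is free in $\mathcal D$ and $v$ is free in $\mathcal D'$, we have $w\notin T$ and $v\notin T'$. So, by \eqref{switch}, both $T$ and $T'$ are tight for the good pair $(\mathcal D,m-\chi_w)$. By Claim \ref{tight}, so is $T\cap T'$. This set contains neither $w$ nor $v$, hence, by \eqref{switch}, it is tight in both $\mathcal D$ and $\mathcal D'$. Minimality gives $T=T\cap T'=T'$.

Consequently, the smallest tight set containing $u$ in $\mathcal D_0$ is tight in every member of $\mathcal O$. None of its vertices is ever free, so it is contained in $U$.
\end{proof}

Let {\boldmath$\mathcal P$} consist of the maximal sets among the subsets of $U$ that are tight in $\mathcal D_0$. They are disjoint by Claim \ref{tight}, and $\cup\mathcal P=U$ by Claim \ref{stable}. Claims \ref{count} and \ref{heads} now give
\[
e_{\mathcal E\cup\mathcal A}(\mathcal P)\ =\ \sum_{X\in\mathcal P}d^-_{\mathcal D_0}(X)\ =\ k|\mathcal P|-m(U).
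\]
Since $m(V)=m(U)+h(\overline U)$, this is \eqref{formula}.
\end{proof}

It remains to deduce Theorem \ref{main} from Theorem \ref{fixed} and Lemma \ref{key}.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{fixed}, the packing exists if and only if some feasible function $m$ satisfies
\begin{equation}\label{goal}
f\le m\le g_k\qquad\text{and}\qquad \ell\le m(V)\le\ell'.
\end{equation}

For the {\bf necessity}, let $m$ satisfy \eqref{goal} and let $\mathcal D$ be an orientation such that $(\mathcal D,m)$ is good. Conditions \eqref{c1} and \eqref{c2} are immediate. For a subpartition $\mathcal P$, Claim \ref{count} and \eqref{good} give $e_{\mathcal E\cup\mathcal A}(\mathcal P)\ge k|\mathcal P|-m(\cup\mathcal P)$. By \eqref{goal}, $m(\cup\mathcal P)$ is at most $g_k(\cup\mathcal P)$ and at most $\ell'-f(\overline{\cup\mathcal P})$. This proves \eqref{c3}.

For the {\bf sufficiency}, assume \eqref{c1}--\eqref{c3}. Decrease the constant function $k$ to a $g_k$-minimal function {\boldmath$m_1$}. By Lemma \ref{key} and \eqref{c3}, for some subpartition $\mathcal P_1$,
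\[
m_1(V)\ =\ k|\mathcal P_1|-e_{\mathcal E\cup\mathcal A}(\mathcal P_1)+g_k(\overline{\cup\mathcal P_1})\ \le\ g_k(V).
\]
As $m_1\ge g_k$, we get $m_1=g_k$, so $g_k$ is feasible. By \eqref{c1}, we can then decrease $g_k$ to an $f$-minimal function {\boldmath$m_2$}. By Lemma \ref{key} and \eqref{c3} again, for some subpartition $\mathcal P_2$,
\[
m_2(V)\ =\ k|\mathcal P_2|-e_{\mathcal E\cup\mathcal A}(\mathcal P_2)+f(\overline{\cup\mathcal P_2})\ \le\ \ell'.
\]
If $m_2(V)\ge\ell$, take $m=m_2$. Otherwise, since $\ell\le g_k(V)$, we can increase $m_2$ to an integer-valued function $m\le g_k$ with $m(V)=\ell$, and $\ell\le\ell'$ by \eqref{c2}. In both cases $m$ is feasible and satisfies \eqref{goal}.
\end{proof}

\end{document}
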